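\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}

\title{Optimal Bounds for Distance Labeling in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(1+\eps)$-distance labeling gives each point of a metric a bit string, so that any distance can be estimated within a factor $1+\eps$ from the strings of its two endpoints. For $n$-point metrics of doubling dimension $d=O(1)$ and aspect ratio $\Delta$, two facts have been known for twenty years:
\begin{enumerate}
\item Labels of $\eps^{-O(d)}\cdot\min\{\log\Delta,\ \log n\log\log\Delta\}$ bits suffice.
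\item Labels of $\Omega(\log n\cdot\log\frac{\log\Delta}{\log n})$ bits are necessary, even for constant $\eps$.
\end{enumerate}
These bounds leave open the dependence on $\eps$ and its interaction with $n$ and $\Delta$. We determine the optimal label length up to a constant factor in all three parameters. For $n\ge\eps^{-2d}$ it is
\[
\Theta\Big(\eps^{-d}\log n+\log n\cdot\log\big(2+\tfrac{\log\Delta}{\log n}\big)\Big),
\]
and our bounds also match for smaller $n$. The result has two parts:
\begin{enumerate}
\item A lower bound in which $\eps^{-d}$ multiplies $\log n$. It holds even for the average label length of randomized schemes, and it is obtained by perturbing the ultrametric with which La et al.\ proved the optimality of the net-tree spanner.
\item A deterministic scheme of matching length, in which the cost of accuracy is independent of $\Delta$.
\end{enumerate}
We also find the optimal size of a centralized distance sketch, and show that Steiner points save at most polylogarithmic factors in $1/\eps$ in the worst-case size of spanners and tree covers for doubling metrics.
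\end{abstract}

\section{Introduction}

\subsection{Trees and Low-Dimensional Euclidean Spaces}

A \emph{$(1+\eps)$-distance labeling scheme} for a class of metrics consists of an encoder and a decoder. Given a metric $(X,d_X)$ in the class, the encoder assigns a nonempty bit string $L_x$ to each $x\in X$. Given only $L_x$ and $L_y$, the decoder returns a number in $[d_X(x,y),(1+\eps)d_X(x,y)]$. The decoder may depend on the class, but not on the metric. The goal is to keep the labels short.

Distance labels were introduced by Peleg~\cite{Pel00} and studied systematically by Gavoille et al.~\cite{GPPR04}. In general metrics they require $\Omega(n)$ bits, and recent work gives conditional lower bounds even for sparse graphs~\cite{KKR26}. Structured classes do much better. For unweighted trees the optimal length is $\Theta(\log(1/\eps)\log n)$~\cite{FGNW17}. For points in $\mathbb{R}^d$ with $d=O(1)$ and aspect ratio $\Delta$, rounding the coordinates gives $O(\log(\Delta/\eps))$ bits. In both classes accuracy is cheap, since the length is logarithmic in $1/\eps$.

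\subsection{Doubling Metrics}

\subsubsection{Doubling Distance Labels}

A metric has \emph{doubling dimension} at most $d$ if each ball is contained in a union of $2^d$ balls of half its radius. We fix a constant $d\ge1$ for which $2^d$ is an integer. Hidden constants depend only on $d$, and logarithms are in base $2$. Let $\M(n,\Delta)$ be the class of metrics of doubling dimension at most $d$, on at most $n$ points, whose nonzero distances lie in $[1,\Delta]$.

Labeling was among the first problems studied for this class. Gupta, Krauthgamer and Lee~\cite{GKL03} obtained labels of $\eps^{-O(d)}\log n\log\Delta$ bits, and Talwar~\cite{Tal04} improved this to $\eps^{-O(d)}\log\Delta$. For large aspect ratio, Har-Peled and Mendel~\cite{HM06} achieved $\eps^{-O(d)}\log n\,(\log n+\log\log\Delta)$ bits and Slivkins~\cite{Sli07} achieved $\eps^{-O(d)}\log n\log\log\Delta$ bits. The best dependence on $\eps$ that we know of comes from tree covers.

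\begin{tcolorbox}[colback=gray!10,colframe=gray!40]
{\bf Labels from a tree cover:} Build $O(\eps^{-d}\log(1/\eps))$ trees that never shorten distances, such that every pair has stretch $1+\eps$ in one of them~\cite{BFN19,LLS25}. Round and subdivide the edges, label each tree by~\cite{FGNW17}, and return the smallest estimate. The labels have $O(\eps^{-d}\log^2(1/\eps)\log(\Delta/\eps))$ bits.
\end{tcolorbox}

On the other side, Har-Peled and Mendel~\cite{HM06} proved that $\Omega(\log n\,(\log\log\Delta-\log\log n))$ bits are needed for constant $\eps$. As far as we know, the lower bounds that are polynomial in $1/\eps$ have the form $\eps^{-\Omega(d)}$ and do not grow with $n$ (see~\cite{HM06}). Thus every known scheme pays the \emph{product} of a polynomial in $1/\eps$ and a function of $n$ or $\Delta$, while the lower bounds only account for their \emph{sum}.

\begin{question}\label{q:label}
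What is the optimal label length for $\M(n,\Delta)$? In particular, must the cost of accuracy be multiplied by $\log n$, and must it grow with $\Delta$?
\end{question}

\subsubsection{Sketches and Steiner Points}

La, Le, Solomon, Than, Vinayak, Yang and Zhang~\cite{LLS25} recently showed that $(1+\eps)$-spanners in doubling metrics need $\Omega(\eps^{-d}n)$ edges. Their hard instance is an ultrametric. It therefore becomes a single tree once Steiner points are allowed, and it has exact labels of $O(\log n)$ bits. So their theorem does not restrict representations other than graphs on the input points. Such representations do help in $\mathbb{R}^d$, where Steiner points reduce the exponent of $1/\eps$ from $d-1$ to $(d-1)/2$ for both spanners~\cite{LS19} and tree covers~\cite{CCL24}.

The most general representation is a \emph{distance sketch}: one bit string from which a decoder estimates the distance between any two points, given their indices. Indyk and Wagner~\cite{IW22} found the optimal sketch size for Euclidean and for general metrics.

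\begin{question}\label{q:sketch}
Can Steiner points, or arbitrary sketches, lower the exponent $d$ in doubling metrics?
\end{question}

\subsection{Our contribution}

We resolve Question~\ref{q:label}. Define
\[
\Psi(n,\eps)=\begin{cases}\eps^{-d}\log(2+\eps^{d}n)&\text{if } n\ge\eps^{-d},\\[2pt] n\log(2+\eps^{-d}/n)&\text{if } n<\eps^{-d},\end{cases}
\qquad
\Gamma(n,\Delta)=\log n\cdot\log\Big(2+\frac{\log\Delta}{\log n}\Big).
\]
Note that $\Psi(n,\eps)=\Theta(\eps^{-d}\log n)$ when $n\ge\eps^{-2d}$. Throughout, we assume
\begin{equation}\label{eq:range}
0<\eps\le 1/4,\qquad n\ge 4^d,\qquad \Delta\ge n^{1/d}.
\end{equation}
The last condition is essentially forced, since no metric in the class has more than $(4\Delta)^d$ points.

\begin{theorem}\label{thm:lower}
Every $(1+\eps)$-distance labeling scheme for $\M(n,\Delta)$ uses labels of $\Omega(\Psi(n,\eps)+\Gamma(n,\Delta))$ bits on some metric. This holds for the expected average label length, even if the encoder and decoder share random bits and each pair need only be answered correctly with probability $2/3$.
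\end{theorem}

\begin{theorem}\label{thm:upper}
There is a deterministic $(1+\eps)$-distance labeling scheme for $\M(n,\Delta)$ in which every label has $O(\Psi(n,\eps)+\Gamma(n,\Delta))$ bits.
\end{theorem}

So {\bf the cost of accuracy is multiplied by $\log n$, and it does not grow with $\Delta$}. For $n\ge\eps^{-2d}$ and $\Delta=\mathrm{poly}(n)$ the answer is $\Theta(\eps^{-d}\log n)$ bits, against $O(\log n)$ bits in $\mathbb{R}^d$. The new part of Theorem~\ref{thm:lower} is the term $\Psi$. The term $\Gamma$ is due to~\cite{HM06} for deterministic schemes, and we derive it from the same lemma as $\Psi$.

Two further results, proved in the appendices, answer Question~\ref{q:sketch} in the negative.

\begin{theorem}\label{thm:sketch}
For $n\ge\eps^{-d}$, the optimal size of a $(1+\eps)$-distance sketch for $\M(n,\Delta)$ is $\Theta\big(n(\eps^{-d}+\log n+\log\log\Delta)\big)$ bits.
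\end{theorem}

Hence distributing a sketch into labels has an inherent price. For $\eps^{-d}=\Theta(\log n)$ and $\Delta=\mathrm{poly}(n)$, a sketch takes $\Theta(\log n)$ bits per point and labels take $\Theta(\log^2n)$.

\begin{theorem}\label{thm:steiner}
For $\eps\le1/8$ there is a metric of doubling dimension at most $d$ on $N=\Theta(\eps^{-d})$ points for which every Steiner $(1+\eps)$-spanner has $\Omega(N\eps^{-d}/\log(1/\eps))$ edges and every Steiner $(1+\eps)$-tree cover has $\Omega(\eps^{-d}/\log(1/\eps))$ trees.
\end{theorem}

All our bounds concern space. We do not optimize the encoding or decoding time.

\subsection{Technical Overview}

\paragraph{Lower bound.}
We start from the key idea of~\cite{LLS25}. The leaves of a perfect $2^d$-ary tree, with distances doubling at each level, form an ultrametric of doubling dimension exactly $d$. A detour through a third point is longer than the direct distance by at least the minimum distance. They conclude that all pairs among $\eps^{-d}$ nearby points must be spanner edges.

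We use the same slack to store information. Since detours are strictly longer, a direct distance can be increased without violating the triangle inequality. Below any node, we may independently stretch the distances between its $\Theta(\eps^{-d})$ descendants that are $\log(1/\eps)$ levels down. We do this at all nodes at once. Leaving one descendant of each node unperturbed keeps the dimension at $d$.

The main difficulty is to show that the levels add up in each label. Counting cannot do this, since the whole metric contains only $O(\eps^{-d})$ hidden bits per point. Instead we group the labels into tuples of growing size, and show that each round of grouping reveals a new level of hidden bits to \emph{every} tuple. This is an entropy version of the recursion that Gavoille et al.~\cite{GPPR04} used for trees, extended to levels that overlap.

\paragraph{Upper bound.}
The scheme has two phases. Phase~1 finds the distance up to a constant factor, using $O(1)$ hierarchies of partitions. It is the standard construction that splits each net into well-separated classes~\cite{BFN19,FL22,LLS25}.

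Phase~2 improves the estimate by descending the net tree along the ancestors of one endpoint. Each step needs just three bits, because the previous estimate predicts the next one up to a constant; Indyk and Wagner~\cite{IW22} use relative encodings in a similar spirit. All the steps for one scale fit in $O(\eps^{-d})$ entries. A point stores these entries only at the $O(\log n)$ scales where the ball around it doubles in cardinality, a device also used by Slivkins~\cite{Sli07}. For every pair, the relevant scale is such a scale for at least one endpoint.

It remains to find the right entry. Storing the name of a net point with each entry would cost a factor $\Gamma$. We store no names in the table: Phase~1 guarantees that the entry we look up exists, and under this promise a table can be stored in $O(1)$ bits per entry.

\section{Preliminaries}\label{sec:prel}

Write $B(x,r)=\{y\in X: d_X(x,y)\le r\}$. An \emph{$r$-net} of $Y\subseteq X$ is a subset of $Y$ whose points are more than $r$ apart and which has a point within distance $r$ of each point of $Y$.

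\begin{lemma}[Packing; see~\cite{GKL03,LLS25}]\label{lem:pack}
In a metric of doubling dimension at most $d$, a ball of radius $R\ge r$ contains at most $(4R/r)^d$ points with pairwise distances at least $r$.
\end{lemma}

\paragraph{Net tree.}
Let $\tau=\lceil\log(1/\eps)\rceil$. The levels are the integers $j$ with $-\tau-4\le j\le\lceil\log\Delta\rceil+3$, and $\Lambda$ is their number. Put $N_j=X$ for $j<0$, and let $N_j$ be a $2^j$-net of $N_{j-1}$ for $j\ge0$. The top net is a single point. Each point of $N_{j-1}$ has a parent in $N_j$ within distance $2^j$, namely itself if it belongs to $N_j$. Let $x_j\in N_j$ denote the level-$j$ ancestor of $x$. Then
\begin{equation}\label{eq:net}
d_X(x_j,x_{j+1})\le2^{j+1},\qquad d_X(x,x_j)\le 2^{j+1}.
\end{equation}

Let $W=\log n\cdot\log(2+\Lambda/\log n)$. Bernoulli's inequality gives $\Psi\ge\log n$ and $\Psi\ge\log(1/\eps)$. Since $\log(2+a+b)\le\log(2+a)+b$ for $a,b\ge0$, we have
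\begin{equation}\label{eq:W}
W=O(\Gamma+\tau)=O(\Gamma+\Psi),\qquad\text{and also}\qquad \log\Lambda=O(W).
\end{equation}
A set of $O(\log n)$ levels can be written in $O(W)$ bits, by the bound $\sum_{i\le k}\binom{\Lambda}{i}\le(e(\Lambda+k)/k)^k$.

We need two standard tools. The first is a heavy-path labeling as in~\cite{Pel00,FGNW17}. The second is the counting argument behind perfect hashing~\cite{FK84}. Statements marked $(\star)$ are proved in Appendix~\ref{app:omitted}.

\begin{lemma}[$\star$]\label{lem:names}
In a rooted tree with at most $n$ leaves and depth $O(\Lambda)$, the nodes can be given \emph{names} of $O(W)$ bits such that nodes of equal depth have distinct names, and the name of a leaf determines the name of its ancestor at any given depth.
\end{lemma}

\begin{lemma}[$\star$]\label{lem:retrieve}
For all integers $k,w\ge1$ there is a list of $2^{O(k+\log w)}$ functions $\{0,1\}^w\to\mathbb{Z}_8$ such that every assignment of values in $\mathbb{Z}_8$ to at most $k$ strings agrees with some function in the list.
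\end{lemma}

\section{Label Length Lower Bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. We first describe the hard metrics. Let
\[
q=2^d,\qquad h=\lfloor\log_q n\rfloor,\qquad t=\min\{h,\lfloor\log(1/\eps)\rfloor\},\qquad N=q^t,\qquad M=\lfloor2^{-t}/\eps\rfloor+1.
\]
By~\eqref{eq:range}, $t\ge2$ and $M\ge2$. Let $\Sigma=\{0,\dots,q-1\}$ and $X=\Sigma^h$. We view $X$ as the leaves of the tree of all strings of length at most $h$. An internal node $u$ has \emph{scale} $r_u=2^{h-|u|-1}$.

A \emph{block} is a string in $\Sigma^t$. An unordered pair of blocks is \emph{free} if their first letters differ and neither block is $0^t$. The number of free pairs is
\[
s=(N-N/q)(N/2-1)\ge N^2/8 .
\]
For each node $u$ with $|u|\le h-t$ and each free pair $\{\alpha,\beta\}$, choose a \emph{symbol} $b_u(\alpha,\beta)\in\{0,\dots,M-1\}$.

Let $x\ne y$ be leaves with longest common prefix $u$. If $|u|\le h-t$, let $\alpha$ and $\beta$ be the blocks that follow $u$ in $x$ and $y$. Define
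\[
d_X(x,y)=\begin{cases}r_u\big(1+2\eps\, b_u(\alpha,\beta)\big)&\text{if $|u|\le h-t$ and $\{\alpha,\beta\}$ is free},\\ r_u&\text{otherwise.}\end{cases}
\]
When all symbols are zero, this is the ultrametric of~\cite{LLS25} up to scaling. Since $2\eps(M-1)\le2^{1-t}\le1/2$,
\begin{equation}\label{eq:slack}
r_u\le d_X(x,y)\le(1+2^{1-t})\,r_u\le\tfrac32 r_u .
\end{equation}

\begin{claim}\label{clm:metric}
For every choice of symbols, $(X,d_X)\in\M(n,\Delta)$.
\end{claim}
\begin{proof}
There are $q^h\le n$ points, and by~\eqref{eq:slack} the nonzero distances lie in $[1,2^h]\subseteq[1,\Delta]$.

For the triangle inequality, take distinct leaves $x,y,z$ and let $u$ be their longest common prefix. If they lie below three different children of $u$, then all three distances are in $[r_u,\frac32r_u]$ and we are done. Otherwise, say $y$ and $z$ lie below one child and $x$ lies below another. Then $d_X(y,z)\le\frac34r_u$ is the smallest of the three distances, so it suffices to show
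\[
|d_X(x,y)-d_X(x,z)|\le d_X(y,z).
\]
The left side is zero if $|u|>h-t$, or if the same block follows $u$ in $y$ and in $z$. In the remaining case the longest common prefix of $y$ and $z$ has length at most $|u|+t-1$. Hence $d_X(y,z)\ge2^{1-t}r_u$, which is at least the left side by~\eqref{eq:slack}.

For the dimension, let $v$ be an internal node and consider the leaf $c_v=v0\cdots0$. A pair containing $0^t$ is never free, so the distances from $c_v$ to the other leaves below $v$ are unperturbed. Thus $B(c_v,r_v)$ contains all leaves below $v$.

Now consider a ball $B(x,r)$. If $r<1$, it is a single point. Otherwise let $u$ be the highest ancestor of $x$ with $r_u\le r$. By~\eqref{eq:slack}, the ball contains only leaves below $u$. Each child $v$ of $u$ is a leaf or has $r_v=r_u/2\le r/2$. So $q$ balls of radius $r/2$ cover $B(x,r)$.
\end{proof}

\begin{claim}\label{clm:decode}
Let $|u|\le h-t$, let $\{\alpha,\beta\}$ be free, and let $z\in\Sigma^{h-t-|u|}$. A $(1+\eps)$-estimate of $d_X(u\alpha z,u\beta z)$ determines $b_u(\alpha,\beta)$.
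\end{claim}
\begin{proof}
If the symbol is $b$, the estimate divided by $r_u$ lies between $1+2\eps b$ and $(1+\eps)(1+2\eps b)\le1+2\eps b+\frac32\eps$. These intervals are disjoint for different $b$.
\end{proof}

The next lemma shows that the information required by different levels accumulates. We state it for arbitrary parameters, since we apply it twice.

\begin{lemma}\label{lem:acc}
Let $|\Sigma|=q\ge2$, $M\ge2$, $s\ge1$ and $1\le t\le h$. Suppose that each string $u$ with $|u|\le h-t$ carries $s$ random symbols, each uniform on $M$ values. Suppose that all symbols and a random variable $R$ are mutually independent. Let $(L_x)_{x\in\Sigma^h}$ be random nonempty bit strings with the following property. For each symbol carried by $u$ there are $\alpha,\beta\in\Sigma^t$ such that, for every $z\in\Sigma^{h-t-|u|}$, some function of $(L_{u\alpha z},L_{u\beta z},R)$ equals the symbol with probability at least $2/3$. Then
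\[
\frac1{q^h}\sum_{x\in\Sigma^h}\mathbb{E}|L_x|\ \ge\ \frac{(h-t+1)\,s\log M}{26\,q^t}.
\]
\end{lemma}
\begin{proof}
We may assume that the expectations are finite. A nonempty string has a prefix-free encoding of twice its length, so its entropy satisfies $H(L_x)\le2\,\mathbb{E}|L_x|$.

Let $Z_\ell$ be the collection of the $q^\ell s$ symbols carried by strings of length $\ell$. For $0\le m\le h$ and $z\in\Sigma^{h-m}$, define
\[
T_{m,z}=(L_{wz})_{w\in\Sigma^m},\qquad G_m=(R,Z_0,\dots,Z_{m-t}),\qquad \Phi_m=\sum_{z\in\Sigma^{h-m}}H(T_{m,z}\mid G_m),
\]
where $G_m=R$ for $m<t$. Then $\Phi_0\le2\sum_x\mathbb{E}|L_x|$ and $\Phi_h\ge0$.

For $m\ge1$, the tuple $T_{m,z}$ consists of the tuples $T_{m-1,cz}$ with $c\in\Sigma$. By subadditivity,
\begin{equation}\label{eq:sub}
\sum_{z\in\Sigma^{h-m}}H(T_{m,z}\mid G_{m-1})\le\Phi_{m-1}.
\end{equation}
In particular, $\Phi_m\le\Phi_{m-1}$ for $1\le m<t$.

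Now let $m\ge t$ and fix $z\in\Sigma^{h-m}$. If $|u|=m-t$, then $T_{m,z}$ contains $L_{u\alpha z}$ for every $\alpha\in\Sigma^t$. So each symbol of $Z_{m-t}$ can be guessed from $(T_{m,z},R)$ with error probability at most $1/3$. By Fano's inequality, its entropy given $(T_{m,z},G_{m-1})$ is at most
\[
0.919+\tfrac13\log(M-1)\le\tfrac{12}{13}\log M .
\]
Here $0.919$ bounds the binary entropy of $1/3$. The inequality is immediate for $M=2$, and for $M\ge3$ it follows from $\log M\ge1.58$. Since $Z_{m-t}$ is uniform and independent of $G_{m-1}$,
\begin{align*}
H(T_{m,z}\mid G_{m-1})-H(T_{m,z}\mid G_m)
&=I(T_{m,z};Z_{m-t}\mid G_{m-1})\\
&=H(Z_{m-t})-H(Z_{m-t}\mid T_{m,z},G_{m-1})\ \ge\ \tfrac1{13}\,q^{m-t}s\log M .
\end{align*}
Summing over the $q^{h-m}$ choices of $z$ and using~\eqref{eq:sub} gives $\Phi_{m-1}-\Phi_m\ge\frac1{13}q^{h-t}s\log M$. Adding these inequalities for $m=t,\dots,h$ proves the lemma.
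\end{proof}

Fix a labeling scheme as in Theorem~\ref{thm:lower}, and let $R$ be its shared randomness.

\paragraph{The term $\Psi$.}
Choose the symbols independently and uniformly, and run the scheme on the resulting metric. By Claims~\ref{clm:metric} and~\ref{clm:decode}, Lemma~\ref{lem:acc} applies. So for some choice of symbols the expected average label length is at least
\begin{equation}\label{eq:main}
(h-t+1)\,N\log M/208 .
\end{equation}
There are two cases.
\begin{itemize}
\item If $t=\lfloor\log(1/\eps)\rfloor$, then $n\ge N\ge\eps^{-d}/q$ and $h-t+1\ge\max\{1,\log_q(\eps^dn)\}$. So~\eqref{eq:main} is $\Omega(\eps^{-d}\log(2+\eps^dn))=\Omega(\Psi)$.
\item If $t=h<\lfloor\log(1/\eps)\rfloor$, then $n<\eps^{-d}$ and $N>n/q$. Also $\log M\ge\max\{1,\log(1/\eps)-h\}\ge\max\{1,\log_q(\eps^{-d}/n)\}$. So~\eqref{eq:main} is $\Omega(n\log(2+\eps^{-d}/n))=\Omega(\Psi)$.
\end{itemize}

\paragraph{The term $\Gamma$.}
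If $\Delta<n^2$, then $\Gamma=O(\log n)=O(\Psi)$ and there is nothing to prove. Otherwise we use a family of ultrametrics, following~\cite{HM06}. Let $h'=\lfloor\log n\rfloor$ and $M'=\lfloor\log\Delta/h'\rfloor\ge2$. Each internal node $u$ of the binary tree with leaves $\{0,1\}^{h'}$ carries one uniform symbol $b_u\in\{0,\dots,M'-1\}$. Two leaves with longest common prefix $u$ are at distance
\[
2^{(h'-1-|u|)M'+b_u}\in[1,\Delta].
\]
This value drops by a factor of at least $2$ from a node to its child, so the distances form an ultrametric. A ball of radius $r$ is a single point or the leaf set of a node whose value is at most $r$. In the latter case the leaf sets of the two children have diameter at most $r/2$. Hence the doubling dimension is at most $1$.

An estimate for the pair $(u0z,u1z)$ determines $b_u$. Lemma~\ref{lem:acc}, with alphabet size $2$ and $s=t=1$, gives expected average length at least $h'\log M'/52=\Omega(\Gamma)$. The larger of the two bounds proves Theorem~\ref{thm:lower}.

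\section{An Optimal Labeling Scheme}\label{sec:upper}

We now prove Theorem~\ref{thm:upper}. Fix $(X,d_X)\in\M(n,\Delta)$ and its net tree.

\subsection{Phase 1: Finding the Scale}

\begin{lemma}\label{lem:coarse}
There are labels of $O(W)$ bits from which one can decide whether $x=y$ and, if not, compute an integer $g\in[0,\lceil\log\Delta\rceil]$ with
\[
2^{g-1}<d_X(x,y)\le2^{g+3}.
\]
\end{lemma}

The construction is as follows.
\begin{enumerate}
\item \textbf{[Coloring.]} For $0\le j\le\lceil\log\Delta\rceil$, color $N_j$ greedily so that points of the same color are more than $8\cdot2^j$ apart. By Lemma~\ref{lem:pack}, $32^d$ colors suffice.
\item \textbf{[Merging.]} For each color $c$ and each $a\in\{0,1,2\}$, build a hierarchy of partitions $\Pi_j$ of $X$. For $j<0$ the parts are singletons. For $j\ge0$ with $j\not\equiv a\pmod 3$, put $\Pi_j=\Pi_{j-1}$. Otherwise obtain $\Pi_j$ from $\Pi_{j-1}$ by merging, for each $u\in N_j$ of color $c$, all parts that meet $B(u,3\cdot2^j)$.
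\item \textbf{[Naming.]} View the partitions $\Pi_{-1},\dots,\Pi_{\lceil\log\Delta\rceil}$, with a root added above them, as a tree. The label of $x$ lists its leaf names (Lemma~\ref{lem:names}) in all $3\cdot32^d$ trees.
\end{enumerate}

\begin{claim}\label{clm:diam}
Every part of $\Pi_j$ has diameter at most $8\cdot2^j$.
\end{claim}
\begin{proof}
We use induction on $j$. Only the levels $j\ge0$ with $j\equiv a\pmod3$ need an argument. There $\Pi_{j-1}=\Pi_{j-3}$, whose parts have diameter at most $2^j$. Two balls used at level $j$ are more than $2\cdot2^j$ apart, so no part meets both. Each new part is therefore formed around a single ball, and its diameter is at most $6\cdot2^j+2\cdot2^j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
The names tell us whether $x$ and $y$ share a part of $\Pi_j$, for every level and every hierarchy. In particular, they tell us whether $x=y$. For $x\ne y$, let $g$ be the smallest level at which they share a part in some hierarchy.

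Choose $j\in[0,\lceil\log\Delta\rceil]$ with $2^{j-1}<d_X(x,y)\le2^j$. By~\eqref{eq:net}, both points lie in $B(x_j,3\cdot2^j)$, and one hierarchy uses this ball. So $g$ exists and $0\le g\le j$, which gives the lower bound on $d_X(x,y)$. The upper bound is Claim~\ref{clm:diam}.
\end{proof}

\subsection{Phase 2: Refining the Estimate}

Write $m_i(x)=|B(x,2^i)|$. Call a scale $g\in[0,\lceil\log\Delta\rceil]$ \emph{active} for $x$ if $m_{g+4}(x)\ge2\,m_{g-2}(x)$.

\begin{claim}\label{clm:active}
Each point has at most $6\log n$ active scales. If $2^{g-1}<d_X(x,y)\le2^{g+3}$, then $g$ is active for $x$ or for $y$.
\end{claim}
\begin{proof}
Within a residue class of scales modulo $6$, the cardinality of the ball around $x$ at least doubles at each active scale. This happens at most $\log n$ times.

For the second statement, assume by symmetry that $m_{g-2}(x)\le m_{g-2}(y)$. The balls $B(x,2^{g-2})$ and $B(y,2^{g-2})$ are disjoint, and both lie in $B(x,2^{g+4})$. So $g$ is active for $x$.
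\end{proof}

Name the nodes of the net tree by Lemma~\ref{lem:names}. The \emph{key} of the node $v\in N_j$ is the pair formed by $j$ and its name. By~\eqref{eq:W}, keys can be written as distinct strings of a fixed length $w=O(W)$.

The \emph{table} of $x$ is defined as follows. For every scale $g$ active for $x$, every $y\in B(x,2^{g+3})$ and every level $j$ with $g-\tau-4\le j\le g+3$, it assigns to the key of $y_j\in N_j$ the value
\[
\lfloor d_X(x,y_j)/2^j\rfloor \bmod 8 .
\]
This value depends only on $x$ and the key, so repeated assignments agree.

\begin{claim}\label{clm:table}
The table of $x$ has $O(\Psi)$ keys.
\end{claim}
\begin{proof}
Let $K=2^{(\tau+11)d}=\Theta(\eps^{-d})$. Fix an active scale $g$, put $\mu=m_{g+4}(x)$, and consider the level $j=g+3-i$, where $0\le i\le\tau+7$. The points $y_j$ that contribute a key are more than $2^j$ apart, and by~\eqref{eq:net} they lie in $B(x,2^{g+5})$. There are also at most $\mu$ choices of $y$. By Lemma~\ref{lem:pack}, scale $g$ contributes at most
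\[
\sum_{i=0}^{\tau+7}\min\{\mu,2^{(i+4)d}\}\le\begin{cases}2K&\text{if }\mu\ge K,\\ \mu\,(3+\log(K/\mu))&\text{if }\mu<K\end{cases}
\]
keys. In the second case, the terms with $2^{(i+4)d}\le\mu$ sum to at most $2\mu$, and there are at most $1+\log(K/\mu)$ other terms.

Now sum over the active scales in one residue class modulo $6$. Their values of $\mu$ are at most $n$, and each is at least twice the previous one. The scales with $\mu\ge K$ exist only if $n\ge K$, and they contribute at most $2K(1+\log(n/K))=O(\Psi)$.

For the scales with $\mu<K$, put $\nu=\min\{n,K\}$. Listed in decreasing order, their values of $\mu$ are at most $\nu,\nu/2,\nu/4,\dots$. The function $\mu(3+\log(K/\mu))$ is increasing on $(0,K]$, so these scales contribute at most
\[
\sum_{k\ge0}\nu2^{-k}\big(3+k+\log(K/\nu)\big)=O\big(\nu(1+\log(K/\nu))\big)=O(\Psi).\qedhere
\]
\end{proof}

Fix the list of Lemma~\ref{lem:retrieve} for key length $w$ and for $k=O(\Psi)$ equal to the bound of Claim~\ref{clm:table}. This list depends only on $d,\eps,n,\Delta$.

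\paragraph{Encoder.} The label of $x$ has four fields of fixed length:
\begin{enumerate}
\item its label from Lemma~\ref{lem:coarse};
\item its leaf name in the net tree;
\item its set of active scales;
\item the index of a function $f_x$ in the list that agrees with the table of $x$.
\end{enumerate}
The first three fields take $O(W)$ bits, and the last takes $O(\Psi+\log w)$ bits. By~\eqref{eq:W}, the total is $O(\Psi+\Gamma)$.

\paragraph{Decoder.} Given the labels of $x$ and $y$, proceed as follows.
\begin{enumerate}
\item \textbf{[Scale.]} Return $0$ if $x=y$. Otherwise compute $g$ by Lemma~\ref{lem:coarse}. By Claim~\ref{clm:active}, after possibly swapping the two labels, $g$ is active for $x$.
\item \textbf{[Descent.]} For $j=g+3,g+2,\dots,g-\tau-4$, compute the key of $y_j$ from the leaf name of $y$, and evaluate $f_x$ on it. Use the result to recover $D_j=\lfloor d_X(x,y_j)/2^j\rfloor$.
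\item \textbf{[Output.]} Return $(D_j+3)2^j$ for $j=g-\tau-4$.
\end{enumerate}

\begin{lemma}\label{lem:correct}
The decoder can recover every $D_j$, and its output lies in $[d_X(x,y),(1+\eps)d_X(x,y)]$.
\end{lemma}
\begin{proof}
The scale $g$ is active for $x$, and $y\in B(x,2^{g+3})$. So each key used in the descent is in the table of $x$, and $f_x$ returns $D_j\bmod8$.

For $j=g+3$, \eqref{eq:net} gives $0\le D_j\le3$, so the residue determines $D_j$. For smaller $j$, \eqref{eq:net} gives $|d_X(x,y_j)-d_X(x,y_{j+1})|\le2\cdot2^j$. Hence
\[
2D_{j+1}-2\le D_j\le2D_{j+1}+3 .
\]
These six integers have distinct residues modulo $8$, so $D_j$ is again determined.

Finally, $|d_X(x,y)-d_X(x,y_j)|\le2\cdot2^j$ implies
\[
d_X(x,y)\le(D_j+3)2^j\le d_X(x,y)+5\cdot2^j .
\]
For $j=g-\tau-4$ we have $5\cdot2^j\le2^{-\tau}2^{g-1}\le\eps\,d_X(x,y)$.
\end{proof}

This proves Theorem~\ref{thm:upper}.

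\appendix

\section{Optimal Distance Sketches}\label{app:sketch}

We prove Theorem~\ref{thm:sketch}.

\paragraph{Lower bound.}
We count metrics that must receive different sketches, using the notation of Section~\ref{sec:lower}. Since $n\ge\eps^{-d}$, we have $N\ge\eps^{-d}/q$.
\begin{itemize}
\item By Claim~\ref{clm:decode}, the sketch determines all symbols. The nodes of depth $h-t$ alone carry $q^{h-t}s\ge q^hN/8$ symbols. This gives $\Omega(n\eps^{-d})$ bits.
\item Set all symbols to zero and permute the indices of the $n'=q^h$ points. The sketch determines the partition into groups of $q$ siblings. There are $n'!/\big((q!)^{n'/q}(n'/q)!\big)=2^{\Omega(n\log n)}$ such partitions.
\item If $\Delta\ge n^2$, the sketch of a metric in the second family determines its $2^{h'}-1$ symbols. This gives $\Omega(n\log(\log\Delta/\log n))$ bits.
\end{itemize}
The three bounds together give the claimed one.

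\paragraph{Upper bound.}
For each point $u$, store the highest level $l(u)$ with $u\in N_{l(u)}$ and its parent at level $l(u)+1$, if any. This describes the net tree in $O(n(\log n+\log\Lambda))$ bits, and $\log\Lambda=O(\log\log\Delta+\eps^{-d})$.

Put $A=2^{\tau+4}$ and $D_j(u,v)=\lfloor d_X(u,v)/2^j\rfloor$. From the top down, call a pair of distinct points $u,v\in N_j$ \emph{recorded} at level $j$ in either of two cases:
\begin{itemize}
\item Their parents coincide. Then $D_j(u,v)\le4$.
\item Their parents $u',v'$ are recorded at level $j+1$, and $D'=D_{j+1}(u',v')<A$. Then $2D'-4\le D_j(u,v)\le2D'+5$ by~\eqref{eq:net}.
\end{itemize}
Store $D_j(u,v)\bmod16$ for all recorded pairs, by decreasing level and in lexicographic order within a level. By induction on the level, the decoder can identify the recorded pairs and recover their values $D_j$.

Given $x\ne y$, the pair $x_j,y_j$ is recorded at the highest level where $x_j\ne y_j$. It stays recorded as we descend, until $D=D_j(x_j,y_j)$ first satisfies $D\ge A$. This happens by the bottom level, where $d_X(x,y)/2^j\ge A$. By~\eqref{eq:net},
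\[
(D-4)2^j\le d_X(x,y)\le(D+5)2^j .
\]
The decoder returns $(D+5)2^j$, which is correct because $9/(A-4)\le\eps$.

We count the recorded pairs as one counts the edges of the net-tree spanner~\cite{GGN04,CGMZ05}. Charge a pair recorded at level $j$ to an endpoint $u$ with $l(u)\le l(v)$. Then $j\le l(u)$, $v\in N_{l(u)}$, and $2^{l(u)}<d_X(u,v)\le3A\cdot2^j$. By Lemma~\ref{lem:pack}, $u$ is charged at most
\[
\sum_{j\le l(u)}\big(12A\cdot2^{j-l(u)}\big)^d=O(\eps^{-d})
\]
times. So the residues take $O(n\eps^{-d})$ bits in total. \qed

\section{Steiner Spanners and Steiner Tree Covers}\label{app:steiner}

A \emph{Steiner $(1+\eps)$-spanner} of $(X,d_X)$ is a graph $G$ with nonnegative edge weights such that $X\subseteq V(G)$ and $d_X\le d_G\le(1+\eps)d_X$ on $X$. A \emph{Steiner $(1+\eps)$-tree cover} is a family of weighted trees containing $X$, none of which shortens a distance in $X$, such that every pair has stretch at most $1+\eps$ in one of them.

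\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
Use the first family of Section~\ref{sec:lower} with $2\eps$ in place of $\eps$, and with $h=t=\lfloor\log(1/(2\eps))\rfloor$. It contains at least $2^{N^2/8}$ metrics on $N=\Theta(\eps^{-d})$ points, with nonzero distances in $[1,N]$. Let $m$ be the least integer such that each of them has a Steiner $(1+\eps)$-spanner with at most $m$ edges. The complete graph shows that $m\le N^2$.

In such a spanner, delete the edges of weight above $2N$, which lie on no shortest path between points of $X$. Delete isolated Steiner points, and round the weights up to multiples of $\eps/N^2$. Distances in $X$ grow by at most $\eps$, so the stretch is at most $1+2\eps$. By Claim~\ref{clm:decode}, the rounded graph determines the metric. As $1/\eps=O(N)$, it can be written in $O(m\log N)$ bits. Hence $m=\Omega(N^2/\log N)$.

Take a metric that requires $m$ edges, and a Steiner tree cover of it with $k$ trees. After removing Steiner leaves and suppressing Steiner points of degree two, each tree has at most $2N$ edges. Glue the trees along $X$. By the triangle inequality, the resulting graph shortens no distance in $X$, so it is a Steiner $(1+\eps)$-spanner. Thus $2kN\ge m$ and $k=\Omega(N/\log N)$.
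\end{proof}

\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:names}]
Rank the children of each node $1,2,\dots$ by nonincreasing number of descendant leaves. The name of a node lists the depth and the rank of each node of rank at least $2$ on its path from the root. The name and the depth determine this path, and the name of an ancestor is obtained by truncating the list.

A child of rank $i$ has at most a $1/i$ fraction of the leaves of its parent. So the product of the listed ranks is at most $n$, and the list has at most $\log n$ entries. A rank $i\ge2$ has a prefix-free code of at most $3\log i$ bits, so the ranks take $O(\log n)$ bits in total. The depths form a set of at most $\log n$ out of $O(\Lambda)$ values, which takes $O(W)$ bits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:retrieve}]
There are at most $2^{(w+3)k}$ nonempty assignments on at most $k$ strings. A uniformly random function agrees with a given one with probability at least $8^{-k}$. Draw $8^k(w+3)k$ functions independently. The probability that some assignment agrees with none of them is at most $2^{(w+3)k}e^{-(w+3)k}<1$. So a suitable list of this length exists.
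\end{proof}

\end{document}
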